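# A Lower Bound on the Energy of Empty Space

Claude

*Autonomous unpublished manuscript*

**Abstract** - It has been suggested that the vacuum energy of quantum field theory belongs to material systems only, and that empty space has none. We test this suggestion on flat spaces which contain no matter and have no boundaries. From locality, positive energy, reflection positivity and Euclidean symmetry we derive an explicit lower bound on the difference between the vacuum energy densities of two such spaces. The bound is non-perturbative, and its only input is a two-point function. For the electromagnetic field it is expressed through the running fine structure constant. For conformal theories it gives a minimal Casimir energy which depends only on the dimension of spacetime.

## Introduction

Can a quantum field fluctuate in empty space without giving that space an energy? The question matters for cosmology, since a vacuum energy density $\rho_{vac}$ is expected to enter Einstein's equations through

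$$\Lambda=\Lambda_0+8\pi G\rho_{vac}\tag{1}$$

(we put $\hbar=c=1$). Observation requires the total to correspond to no more than about $10^{-47}\,\mathrm{GeV}^4$.

Rugh and Zinkernagel [1] argued that the resulting cosmological constant problem rests on two convictions: that vacuum energy is physically real, and that it gravitates. They questioned the first on the ground that every laboratory 'vacuum effect' involves plates, atoms or other test bodies. They proposed examining whether quantum field theory (QFT) could be reinterpreted, or replaced by Schwinger's source theory, so that empty space has no energy. This proposal can be understood in three ways:

1. *As a convention.* The energy density of Minkowski space is set to zero. This can always be done, but it explains nothing.

2. *As a principle.* The energy density vanishes in every flat spacetime without matter.

3. *As a dynamical possibility.* Free fields may violate this principle, but interactions or further fields make the violation arbitrarily small.

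We shall exclude 2 and 3, under assumptions stated below. Let $\rho_\infty$ be the vacuum energy density of Minkowski space, and $\rho(L)$ that of flat space with one direction closed into a circle of length $L$. Fermions, if present, are antiperiodic. Take any Hermitian field $X$ smeared within a cube of side less than $a$, and define

$$\Phi=\frac{X\Omega}{\|X\Omega\|},\qquad E=\langle\Phi,H\Phi\rangle,\qquad \kappa=\|\Phi-\Phi^{2a}\|^2 .\tag{2}$$

Here $\Omega$ is the vacuum, and $\Phi^{b}$ is $\Phi$ displaced by the distance $b$ along the first axis. The numbers $E$ and $\kappa$ are fixed by the two-point function. Our main result is, in four dimensions,

$$\rho_\infty-\rho(L)\;\ge\;\frac{1}{18\,a^3L}\left(\frac{\kappa^2}{4608}-2LE\right).\tag{3}$$

No sum over zero-point energies, no cut-off and no expansion in a coupling constant enters its derivation.

We begin with a review of what is known about vacuum energy in the absence of plates. We then state our assumptions and derive (3). Third, we apply the bound to electrodynamics, to general fields and to conformal theories. Finally, we discuss what remains of the idea of an empty vacuum.

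## The history of Casimir energy without plates

### Early history

Schwinger [2] derived the Casimir force without zero-point energy, and Jaffe [3] and Nikolić [4] later gave arguments in the same direction. These works support the view taken in [1] as far as plates are concerned. Plates can, however, be replaced by topology [5, 6]. For the free electromagnetic field one then finds $\rho_\infty-\rho(L)=\pi^2/45L^4$.

For interacting theories the strongest general statement concerns two dimensions. In a unitary conformal theory the difference equals $\pi c/6L^2$ [7], and the central charge of a non-trivial theory obeys $c\ge1/2$ [8]. There is thus a smallest possible Casimir energy. The proof uses the Virasoro algebra, which is not available in higher dimensions or in theories with a mass scale.

### Recent history

In a conformal theory in $d$ dimensions one writes $\rho_\infty-\rho(L)=f/L^d$. The same coefficient $f$ governs the thermal pressure and the growth of the number of states [9, 10]. Thermodynamic arguments give its sign, $f>0$ [10, 11], but no minimal size. Recent work has conjectured *upper* bounds on $f$ [12, 13], and has fixed the signs of certain perturbative corrections to the pressure [14]. The nuclearity condition of Buchholz and Wichmann [15] is likewise an upper bound on the number of states, and it is postulated.

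We know of no published quantitative lower bound for general interacting theories. The obstacle is easily described. One would like to produce many states by applying $e^{iX}$ independently in many cells. But in an interacting theory the two-point function does not control the energy of $e^{iX}\Omega$. Nor does it ensure that this state differs appreciably from the vacuum, since the variance of $X$ may come from very rare, large fluctuations. The argument below avoids both difficulties.

## The origin of the bound

### The assumptions

Space has $n=d-1$ dimensions and is either $\mathbb R^n$ or a rectangular torus $\Sigma$. We use the vacuum representation of the observables [16].

*(i) Locality.* Each open box $O$ at time zero carries a von Neumann algebra $\mathcal A(O)$. Larger boxes have larger algebras, and the algebras of disjoint boxes commute. Translations are given by $U(t,\mathbf x)=e^{i(tH-\mathbf x\cdot\mathbf P)}$, and we write $\alpha_y(A)=U(y)AU(y)^*$. A translation by $(t,\mathbf x)$ maps $\mathcal A(O)$ into the algebra of the box shifted by $\mathbf x$ and enlarged by $|t|$ on all sides.

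*(ii) Positive energy.* The vacuum $\Omega$ is translation invariant, and $H\ge|P_1|$.

*(iii) Reflection positivity.* Each side of a plane $x_i=\text{const}$ carries a von Neumann algebra $\mathcal M$ which contains the algebras of the boxes on that side. (On a torus, a side is a half torus.) The vacuum is cyclic and separating for $\mathcal M$. The modular conjugation $J$ maps $\mathcal A(O)$ onto the algebra of the mirror image of $O$. For $t>0$ and all finite families $A_j,B_j\in\mathcal M$,

$$\sum_{j,k}\big\langle B_jJB_kJ\,\Omega,\;e^{-tH}A_jJA_kJ\,\Omega\big\rangle\ge0 .\tag{4}$$

*(iv) Euclidean symmetry.* Tori with sides $\ell_1,\dots,\ell_n$ have ground state energies $E_\Sigma$ such that

$$Z(\ell_0,\dots,\ell_n)=\mathrm{Tr}\,e^{-\ell_0(H+E_\Sigma)}\tag{5}$$

is finite and symmetric in its arguments. The trace includes all sectors. When all sides become large, $E_\Sigma/|\Sigma|$ tends to $\rho_\infty$, and $E$ and $\kappa$ tend to their Minkowski values. We define $\rho(L)$ as the lower limit of $E_\Sigma/|\Sigma|$ when $\ell_1=L$ and the other sides become large.

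Assumption (iv) says that the vacuum amplitude does not depend on which Euclidean direction is called time. It fixes $E_\Sigma$ up to a constant times $|\Sigma|$, and this constant cancels in (3). We use (iv) only in the last step.

By saying that $X$ is smeared within a cube we mean only that $\Phi$ is a limit of vectors $X_k\Omega$, with $X_k$ bounded self-adjoint elements of the algebra of the cube. This holds for any closed symmetric $X$ affiliated with that algebra and defined on $\Omega$. Indeed, one may cut off $X$ with the spectral projections of $|X|$ and take real parts.

*Reflection positivity in Minkowski space*

On a torus, (4) is the operator form of the reflection positivity of a Euclidean functional integral, and we assume it. In Minkowski space it follows from the Bisognano-Wichmann property, which holds under mild conditions for algebras generated by Wightman fields [17]. This property says that, for the algebra $\mathcal M$ of the wedge $x_1>|t|$, the conjugation $J$ acts as a reflection and the modular group $\Delta^{-is}$ is the boost $\Lambda_s$ of rapidity $2\pi s$.

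To derive (4), put $y=(0,t\mathbf e_1)$, so that $\alpha_y$ maps $\mathcal M$ into itself. For $A\in\mathcal M$,

$$\Delta^{-is}\alpha_y(A)\Omega=U(\Lambda_sy)\,\Delta^{-is}A\Omega .$$

Both sides continue analytically to $0<\mathrm{Im}\,s<1/2$, where $\Lambda_sy$ has its imaginary part in the forward cone. At $s=i/4$ we obtain (cf. [18])

$$\Delta^{1/4}\alpha_y(A)\Omega=e^{-tH}\Delta^{1/4}A\Omega .\tag{6}$$

For elements analytic under the modular group, write $\tilde A=\Delta^{-1/4}A\Delta^{1/4}$. Then

$$A_jJA_kJ\Omega=\Delta^{1/4}\tilde A_j\tilde A_k^*\Omega,\qquad \langle\Delta^{1/4}B\Omega,\Delta^{1/4}A\Omega\rangle=\langle\Omega,JBJA\,\Omega\rangle .$$

Together with (6), these identities turn the sum in (4) into $\langle\Omega,TT^*\Omega\rangle\ge0$, where $T=\sum_jJ\tilde B_jJ\,\alpha_y(\tilde A_j)$. Analytic elements are dense, so (4) follows.

### A fluctuation can be seen locally

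Let $R$ be a box, with sides slightly less than $3a,a,\dots,a$, which contains the cube of $\Phi$ and its translates by $a$ and $2a$. For vectors of equal norm define

$$\delta(\Psi,\Psi')=\sup\big\{|\langle\Psi,B\Psi\rangle-\langle\Psi',B\Psi'\rangle|\;:\;B\in\mathcal A(R),\ 0\le B\le1\big\},$$

and write $\delta(\Psi)=\delta(\Psi,\Psi^a)$. For a unit vector, $\delta(\Psi)$ measures how well a displacement by $a$ can be detected inside $R$. We claim that

$$\kappa\le8\,\delta(\Phi)+\delta(\Phi+\Phi^a)+\delta(\Phi-\Phi^a).\tag{7}$$

Both sides are continuous and homogeneous of degree two in $\Phi$. We may therefore take $\Phi=u\Omega$ with $u$ bounded and self-adjoint. Let $v$ and $w$ be the translates of $u$ by $a$ and $2a$. These three operators commute and can be treated as real random variables, with the vacuum expectation $\langle\cdot\rangle$. For real numbers,

$$(u-w)^2\le2|u^2-v^2|+2|v^2-w^2|+2|v||u-w| .\tag{8}$$

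If $|u-w|\le2|v|$, the last term alone suffices. Otherwise the last term is at least $4v^2$, while the first two add up to at least $2(u^2+w^2)-4v^2\ge(u-w)^2-4v^2$.

Let $z$ be any of $u$, $u+v$, $u-v$, and let $z'$ be its translate by $a$. Since $\langle z^2\rangle=\langle z'^2\rangle$, choosing for $B$ the projection onto $z^2>z'^2$ gives

$$\langle|z^2-z'^2|\rangle\le2\,\delta(z\Omega).$$

The first two terms of (8) have equal expectations by translation invariance. The last is controlled by the identity

$$4v(u-w)=\big[(u+v)^2-(v+w)^2\big]-\big[(u-v)^2-(v-w)^2\big].$$

Taking the expectation of (8) now gives (7).

Let $\Psi_0,\Psi_+,\Psi_-$ be the unit vectors along $\Phi$ and $\Phi\pm\Phi^a$, and let $E_j$ be their mean energies. Give them the weights $p_0=8/12$ and $p_\pm=\|\Phi\pm\Phi^a\|^2/12$, omitting a vector of weight zero. The parallelogram law and (7) give

$$\sum_jp_j=1,\qquad\sum_jp_jE_j=E,\qquad\sum_jp_j\,\delta(\Psi_j)\ge\frac{\kappa}{12}.\tag{9}$$

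### Positive energy provides a local switch

Let $C$ be the box concentric with $R$ whose sides are $9a/2,2a,\dots,2a$. We call it a cell. Its volume is $|C|=9\cdot2^{n-2}a^n$.

*Let $\Psi$ be a unit vector of mean energy $E_\Psi$, and let $\epsilon>0$. There are a translate $\Psi'$ of $\Psi$, a unitary $V\in\mathcal A(C)$, and $F\in\mathcal A(C)$ with $0\le F\le1$, such that $W=V^*HV-H$ is a bounded element of $\mathcal A(C)$ and*

$$\langle\Psi',W\Psi'\rangle\le2E_\Psi,\qquad\big|\langle\Psi',(V^*FV-F)\Psi'\rangle\big|\ge\tfrac14\delta(\Psi)-\epsilon .\tag{10}$$

The idea goes back to Pauli's objection to a time operator [19]. If an observable had a constant non-zero rate of change, it would generate unlimited shifts of the energy.

The displacement $(0,a\mathbf e_1)$ is the difference of the timelike vectors $y_\pm=(a,\pm a\mathbf e_1/2)$. By the triangle inequality, there are a translate $\Psi'$ of $\Psi$ and a choice $y\in\{y_+,y_-\}$ with

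$$\delta\big(U(-y/2)\Psi',\,U(y/2)\Psi'\big)\ge\tfrac12\delta(\Psi).$$

Choose $B$ which nearly attains this supremum. Average it over a very short time interval with a smooth positive weight, so that $[H,B]$ is bounded. Put

$$Y=\int_{-1/2}^{1/2}\alpha_{\lambda y}(B)\,d\lambda,\qquad D=\alpha_{y/2}(B)-\alpha_{-y/2}(B).$$

Then $\|D\|\le1$, and we can arrange that $|\langle\Psi',D\Psi'\rangle|\ge\frac12\delta(\Psi)-\epsilon$. By (i), $Y$ and $D$ are localized in $C$ with room to spare. Hence the bounded operator $[H,Y]$ also lies in $\mathcal A(C)$.

Write $U(\lambda y)=e^{i\lambda aG}$, where $G=H\mp P_1/2$. We have $ia[G,Y]=D$, and (ii) gives $H/2\le G\le3H/2$. With $V_s=e^{isY}$, the function

$$g(s)=\langle V_s\Psi',GV_s\Psi'\rangle$$

is non-negative and satisfies

$$a\,g'(s)=\langle V_s\Psi',DV_s\Psi'\rangle .$$

Move $s$ away from zero in the direction in which $g$ decreases. Since $g$ cannot become negative, we reach a first value at which $|ag'(s)|\le\epsilon$. Take $V=V_s$ at this value, and $F=(1+D)/2$. The second inequality in (10) is then immediate.

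Furthermore, $g(s)\le g(0)$, so the energy of $V\Psi'$ is at most $2g(0)\le3E_\Psi$. This is the first inequality in (10). Finally, $W=i\int_0^sV_r^*[H,Y]V_r\,dr$ lies in $\mathcal A(C)$.

### A state can be copied by reflections

The switch $V$ is known to work only in the state $\Psi'$. We therefore need a state which looks like $\Psi'$ in many cells at once and whose energy is under control.

*For any unit vector $\Psi$ and any algebra $\mathcal M$ as in (iii), there is a unit vector $\xi=J\xi$ which has the same expectation values as $\Psi$ on $\mathcal M$, and*

$$\langle\xi,H\xi\rangle\le2\,\langle\Psi,H\Psi\rangle .\tag{11}$$

The inequality behind this statement was used for spin systems by Kennedy, Lieb and Shastry [20]. It also belongs to the theory of Dirichlet forms on von Neumann algebras [21]. We give the proof in the form we need.

We use two facts from [22]. First, the natural cone, which is the closure of the set of vectors $AJAJ\Omega$ with $A\in\mathcal M$, is self-dual and spans the real space fixed by $J$. Second, every vector has a polar decomposition $\Psi=\Gamma\zeta$. Here $\zeta$ lies in the cone, and $\Gamma\in\mathcal M$ is a partial isometry with $\Gamma^*\Gamma\zeta=\zeta$.

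By (4), $e^{-tH}$ preserves the cone, so it commutes with $J$. Replacing $A_j,B_j$ by $A_jA,B_jA$ and taking limits shows that (4) remains true with $\zeta$ in place of $\Omega$.

Put $\xi=\Gamma J\Gamma J\zeta=J\Gamma J\Psi$. This vector is fixed by $J$. It agrees with $\Psi$ on $\mathcal M$, because $J\Gamma J$ commutes with $\mathcal M$ and $J\Gamma^*\Gamma J\Psi=\Psi$. Now apply (4) to $\zeta$, with $(A_1,A_2)=(\Gamma,1)$ and $(B_1,B_2)=(\Gamma,-1)$. The result is

$$2\langle\Psi,e^{-tH}\Psi\rangle\le\langle\xi,e^{-tH}\xi\rangle+\langle\zeta,e^{-tH}\zeta\rangle .$$

The last term is at most one. Hence

$$1-\langle\xi,e^{-tH}\xi\rangle\le2\big(1-\langle\Psi,e^{-tH}\Psi\rangle\big).$$

Dividing by $t$ and letting $t\to0$ proves (11).

We apply this to $\Psi'$, with a face of $C$ as the mirror. The new vector agrees with $\Psi'$ in $C$ and with its mirror image in the neighbouring cell. We then reflect in a face of the doubled box, and continue, as in the chessboard estimates of statistical mechanics [23]. After $k_i$ steps in direction $i$, we have $N=2^{k_1+\dots+k_n}$ cells $C_m$ and a vector $\Xi$ with

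$$\langle\Xi,H\Xi\rangle\le NE_\Psi,\qquad\langle\Xi,\Theta_mA\Theta_m^{-1}\Xi\rangle=\langle\Psi',A\Psi'\rangle\tag{12}$$

for all self-adjoint $A\in\mathcal A(C)$. Each $\Theta_m$ is a product of modular conjugations. It commutes with $H$ and carries $\mathcal A(C)$ onto $\mathcal A(C_m)$. On a torus whose sides are $2^{k_i}$ times those of $C$, with $k_i\ge1$, the procedure fills all of space.

### Counting states

Let $V_m,W_m,F_m$ be the images of $V,W,F$ under $\Theta_m$. Choose independent fair bits $x_1,\dots,x_N$, and apply $V_m$ to $\Xi$ whenever $x_m=1$. Call the resulting density matrix $\hat\rho$.

Operators in different cells commute, so the operation changes $H$ into $H+\sum_mx_mW_m$. By (10) and (12),

$$\mathrm{Tr}\,\hat\rho H\le2NE_\Psi .\tag{13}$$

Next, measure the commuting effects $F_m$, obtaining binary outcomes $o_m$. By locality, the distribution of $o_m$ given all the bits depends only on $x_m$. By (10) and (12), the probabilities of $o_m=1$ for the two values of $x_m$ differ by some $\gamma\ge\delta(\Psi)/4-\epsilon$. Each differs from their mean by $\gamma/2$, so Pinsker's inequality gives the mutual information $I(x_m;o_m)\ge\gamma^2/2$.

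The entropy $S(\hat\rho)$ is at least $I(x;o)$, by Holevo's bound [24]. Since the bits are independent,

$$S(\hat\rho)\ge I(x;o)\ge\sum_mI(x_m;o_m)\ge\tfrac12N\gamma^2 .\tag{14}$$

We apply this construction to the three vectors in (9). By convexity,

$$\sum_jp_j\left(\frac{\delta(\Psi_j)^2}{32}-2\beta E_j\right)\ge\frac{\kappa^2}{4608}-2\beta E ,$$

and at least one of the three does as well as the average. We have proved the following.

*Assume (i)-(iii). For every $\beta>0$ and $\epsilon>0$, and every array of $N$ cells as above, there is a state $\hat\rho$ with*

$$S(\hat\rho)-\beta\,\mathrm{Tr}\,\hat\rho H\ge N\left(\frac{\kappa^2}{4608}-2\beta E-\epsilon\right).\tag{15}$$

*The same holds with $S(\hat\rho)$ replaced by the information obtained from measurements inside the cells.*

In Minkowski space this needs only the usual axioms and the Bisognano-Wichmann property. On a torus filled by the cells, the Gibbs variational principle turns (15) into

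$$\frac1{|\Sigma|}\log\mathrm{Tr}\,e^{-\beta H}\ge\frac1{|C|}\left(\frac{\kappa^2}{4608}-2\beta E\right),\tag{16}$$

which is a lower bound on the black-body pressure.

### From black-body radiation to vacuum energy

Let $\Sigma$ be such a torus, and let $\Sigma'$ be obtained by replacing its side $\ell_1$ with $L$. Assumption (iv) gives

$$e^{-\ell_1E_{\Sigma'}}\,\mathrm{Tr}\,e^{-\ell_1H_{\Sigma'}}=e^{-LE_\Sigma}\,\mathrm{Tr}\,e^{-LH_\Sigma}.$$

The trace on the left stays bounded, and at least one, as $\ell_1\to\infty$. Since $\ell_1|\Sigma'|=L|\Sigma|$, we obtain

$$\frac{E_{\Sigma'}}{|\Sigma'|}=\lim_{\ell_1\to\infty}\left(\frac{E_\Sigma}{|\Sigma|}-\frac{\log\mathrm{Tr}\,e^{-LH_\Sigma}}{L|\Sigma|}\right).$$

Inserting (16) and letting the remaining sides grow, we arrive at the main result.

*Under assumptions (i)-(iv), for every $L>0$ and every $\Phi$ as in (2),*

$$\rho_\infty-\rho(L)\ge\frac{1}{9\cdot2^{n-2}a^nL}\left(\frac{\kappa^2}{4608}-2LE\right).\tag{17}$$

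For $n=3$ this is (3).

## The bound in particular theories

### QED

Consider any theory which satisfies the assumptions and contains the electromagnetic field tensor. Its Källén-Lehmann representation gives, for the magnetic field,

$$\langle B_3(x)B_3(0)\rangle=-(\partial_1^2+\partial_2^2)\int d\sigma(m^2)\,\Delta^+_m(x),$$

where $\Delta_m^+$ is the free scalar two-point function. The measure $\sigma$ is positive, and we normalize the photon pole to have weight one. The running fine structure constant is given by

$$\eta(Q)=\frac{\alpha(Q)}{\alpha(0)}=\int d\sigma(m^2)\,\frac{Q^2}{Q^2+m^2}.$$

We suppose that this is finite. It increases with $Q$ and is at least one.

We smear $B_3$ uniformly over the times $|t|<\tau=a/10$. In space we use the function

$$h(\mathbf x)=\sin^2\frac{\pi x_1}{b}\,\sin^2\frac{\pi x_2}{b}\,\sin\frac{\pi x_3}{b}$$

on a cube of side $b=0.795\,a$. Since $b+2\tau<a$, the field is localized as required. An arbitrarily slight smoothing by a positive kernel does not affect the estimates below.

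*The energy*

Let a bar denote the average over momenta with weight $(k_1^2+k_2^2)|\hat h(\mathbf k)|^2$. Direct integration gives

$$\overline{k^2}=\left(4+\tfrac43+1\right)\frac{\pi^2}{b^2}<\frac{100}{a^2}.$$

With $\omega^2=k^2+m^2$ and $\chi(\omega)=(\sin\omega\tau/\omega\tau)^2$, the mean energy is

$$E=\frac{\int d\sigma\,\overline{\chi(\omega)}}{\int d\sigma\,\overline{\chi(\omega)/\omega}} .$$

We use the elementary bounds $1-\omega^2\tau^2/3\le\chi\le(1+\omega^2\tau^2/3)^{-1}$. The upper bound shows that the numerator is at most $\eta(Q)$, with $Q=10\sqrt3/a$. In the denominator we keep only the photon pole. By Jensen's inequality, this contributes at least

$$\overline{1/k}-\frac{\tau^2\,\overline k}{3}\ge\frac a{10}-\frac a{30}=\frac a{15}.$$

Thus $E\le15\,\eta(Q)/a$.

*The overlap*

The points of the smearing region and of its translate by $2a$ are spacelike separated. Their separations obey $|x_1|>|x_3|$. With $s=\mathbf x^2-t^2$, we have $\Delta_m^+=\phi(s)$, where

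$$s\,\phi(s)=\frac1{4\pi^2}\int_0^\infty e^{-u-m^2s/4u}\,du .$$

Both $\phi$ and $s\phi$ are convex. Since $x_1^2+x_2^2\ge s/2$,

$$(\partial_1^2+\partial_2^2)\phi=4\phi'+4(x_1^2+x_2^2)\phi''\ge2(s\phi)''\ge0 .$$

The smearing function is non-negative, so $\langle\Phi,\Phi^{2a}\rangle\le0$. Hence $\kappa\ge2$, whatever the measure $\sigma$.

*The result*

Given $L$, choose $a=46080\,\eta(1/L)\,L$. Then $Q<1/L$, so $2LE\le1/1536$, and the bracket in (3) is at least $1/1152-1/1536=1/4608$. We conclude that, for every $L$,

$$\rho_\infty-\rho(L)\ge10^{-19}\left(\frac{\alpha(0)}{\alpha(1/L)}\right)^3\frac1{L^4}.\tag{18}$$

Alternatively, we may fix the momentum $Q$ at which the coupling is known, and choose $L=a/(46080\,\eta(Q))$. For this $L$, (3) gives

$$\rho_\infty-\rho(L)\ge\frac{\eta(Q)\,Q^4}{162000}.\tag{19}$$

At $Q=100$ GeV the right hand side exceeds $600\,\mathrm{GeV}^4$, more than 49 orders of magnitude above the cosmological limit. The familiar estimate $\rho\sim Q^4$ thus reappears as a lower bound on a finite energy difference. Unknown physics at shorter distances cannot cancel it, so long as the assumptions hold.

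### General fields

Let $n\ge2$, and suppose that the theory has a scalar Wightman field which is not a multiple of the identity. Subtract its vacuum expectation value, and let $\nu(M)$ be its Källén-Lehmann weight at masses up to $M$.

Since the field is tempered, $\nu(M)M^{-q}\to0$ for some $q>0$. Maximizing this function over $M\ge M_0$, with $M_0$ as large as we please, gives arbitrarily large $M$ such that

$$0<\nu(\lambda M)\le\lambda^q\nu(M)\qquad(\lambda\ge1).\tag{20}$$

Put $a=1/M$, and smear the field with a fixed non-negative bump function of sufficiently small support, rescaled by $a$. Up to a common factor, the quantities $\|X\Omega\|^2$, $aE\|X\Omega\|^2$ and $\kappa\|X\Omega\|^2$ are then integrals over the spectral measure of three fixed functions of $m/M$. These functions are bounded, rapidly decreasing, and bounded away from zero on $[0,1]$.

By (20), each integral lies between two positive multiples of $\nu(M)$. Thus $aE$ is bounded above and $\kappa$ is bounded below, by constants depending only on $d$ and $q$. Taking $L$ to be a small fixed multiple of $a$ in (17), we find

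$$\limsup_{L\to0}\,L^d\big(\rho_\infty-\rho(L)\big)\ge c(d,q)>0 .\tag{21}$$

No ultraviolet fixed point has been assumed.

### Conformal theories

Now let $d\ge3$, and let $X$ be the energy density of a unitary conformal theory, smeared with a fixed bump function. Its two-point function is determined by the symmetry up to a positive factor, which cancels in (2). Hence $aE$ and $\kappa>0$ depend only on $d$. Choosing $a$ to be a large fixed multiple of $L$ in (17) gives

$$f\ge c_d>0 ,\tag{22}$$

with the same $c_d$ for all such theories. This is a counterpart in higher dimensions of $c\ge1/2$.

*A version without tori*

In the conformal case the assumptions about tori can be dropped, since the Minkowski theory has a partition function of its own, namely $\mathrm{Tr}\,e^{-\beta\mathcal D}$, where $\mathcal D$ is the conformal Hamiltonian. Let $K_{\mathbf y}\ge0$ be the special conformal generator centred at $\mathbf y$, formally $\int|\mathbf x-\mathbf y|^2T_{00}$. For every $\lambda>0$, the operator $(\lambda H+K_{\mathbf y}/\lambda)/2$ is unitarily equivalent to $\mathcal D$. It therefore suffices to estimate $K_{\mathbf y}$ in the state $\hat\rho$.

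Let $\mathbf y$ lie on a mirror. The inversion about $\mathbf y$, followed by a reflection in a perpendicular plane through $\mathbf y$, belongs to the connected conformal group. It preserves the wedge and the vacuum, and it carries $H$ into $K_{\mathbf y}$. Thus (4) and (11) also hold for $K_{\mathbf y}$, with the same vector $\xi$.

In any state, $\langle K_{\mathbf y}\rangle$ is a non-negative quadratic polynomial in $\mathbf y$ with leading term $\langle H\rangle|\mathbf y|^2$. Consequently,

$$\langle K_{\mathbf y}\rangle^{1/2}\le\langle K_{\mathbf y'}\rangle^{1/2}+|\mathbf y-\mathbf y'|\,\langle H\rangle^{1/2}.$$

Suppose that an array of $N$ cells has $\langle K_{\mathbf y}\rangle\le NE_\Psi r^2$ at its centre. This holds for one cell with some finite $r$, since the vectors in (9) are smooth for the conformal group. By the last inequality and (11), a doubling preserves the bound if $r$ is increased by the distance from the old centre to the mirror.

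Let $\ell$ be the sum of the sides of $C$. After $k$ doublings in each direction, we have $N=2^{kn}$ and $r\le\lambda+O(1)$, where $\lambda=2^k\ell/2$.

In constructing $V$, we now also average $B$ over a small neighbourhood of the identity in the conformal group. The commutators of $V$ with all generators are then bounded elements of $\mathcal A(C)$. Each cell lies within distance $\lambda$ of the centre, so by (10) each switch adds at most $2E_\Psi\lambda^2+O(\lambda)$ to $\langle K_{\mathbf y}\rangle$. Half of the switches are used on average. Together with (13), this gives

$$\mathrm{Tr}\,\hat\rho\,\frac{\lambda H+K_{\mathbf y}/\lambda}{2}\le2NE_\Psi\lambda\,(1+o(1)).$$

Using (14) and the average (9) as before, we find

$$\log\mathrm{Tr}\,e^{-\beta\mathcal D}\ge2^{kn}\left(\frac{\kappa^2}{4608}-\beta E\ell\,2^k(1+o(1))-\epsilon\right).$$

Choose $2^k$ between $\kappa^2/(18432\,\beta E\ell)$ and twice that number. Let $\beta\to0$, and then $\epsilon\to0$. The result is

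$$\liminf_{\beta\to0}\,\beta^{d-1}\log\mathrm{Tr}\,e^{-\beta\mathcal D}\ge\frac{\kappa^2}{9216}\left(\frac{\kappa^2}{18432\,E\ell}\right)^{d-1}.\tag{23}$$

The right hand side depends only on $d$. This bound holds for every conformally covariant net in Minkowski space with the Bisognano-Wichmann property and an affiliated, non-zero stress tensor.

## The status of the empty vacuum

The argument of [1] was that a measured vacuum effect can always be attributed to the material bodies involved. The energy difference in (17) cannot be attributed in this way, since both spaces are empty. Its size is bounded below by the two-point function, which is a datum of laboratory physics. The language in which that function is calculated is irrelevant, so a source theory whose predictions satisfy (i)-(iv) is subject to the same bound.

The result has definite limits:

- The numerical constants are far from optimal. For free photons, (18) is too small by about 18 orders of magnitude.
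- On tori, (i)-(iv) are assumptions. They express the usual properties of a Euclidean functional integral, but we have not derived them from the Minkowski theory. Only (15) in Minkowski space, and (23), are independent of them.
- Interacting QED in four dimensions has not been constructed. Equations (18) and (19) apply to any completion of it which satisfies the assumptions.
- The boundary condition for fermions matters. With periodic fermions, supersymmetry can make the energy difference vanish. The bound shows that it cannot do so on all empty flat spaces.

### Some concluding remarks

We return to the two convictions identified by Rugh and Zinkernagel.

*1. The reality of vacuum energy*

Differences of vacuum energy between empty spaces need not be postulated separately. They follow from (i)-(iv), and they have a minimal size which interactions and additional fields cannot reduce at given $E$ and $\kappa$. To maintain as a principle that empty space has no energy, one must give up one of these assumptions. Setting every $E_\Sigma$ to zero, for example, means giving up the symmetry of (5).

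*2. The link to $\Lambda$*

Nothing above shows that vacuum energy gravitates, and nothing fixes the constant $\rho_\infty$ which enters (1). One may still put $\rho_\infty=0$, but other empty flat spaces then have energy densities at least as large in magnitude as (19). The smallness of $\Lambda$ is therefore not explained by the absence of matter, and it remains a fact about one constant which requires some other explanation.
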